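\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\newtheorem{theo}{Theorem}
\renewcommand{\refname}{Bibliography}

\begin{document}

\noindent Th\'eorie des nombres / {\it Number theory.}

\medskip
{\large Cycles de Lyness et corps quadratiques de $5$-rang $\geq 3$.}

{\bf R\'esum\'e.-} La r\'ecurrence $\theta_{j-1}\theta_{j+1}=1+\theta_j$
fournit une preuve courte, v\'erifiable \`a la main, du th\'eor\`eme de
Mestre sur le $5$-rang des groupes de classes des corps quadratiques.

\medskip
{\large Lyness cycles and quadratic fields of $5$-rank $\geq 3$.}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.-} The recurrence $\theta_{j-1}\theta_{j+1}=1+\theta_j$ yields
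a short proof, which can be checked by hand, of Mestre's theorem on the
$5$-rank of class groups of real and imaginary quadratic fields.

\vspace{5ex}

We write $\Cl K$ for the ideal class group of a number field $K$, and $v_p$
for the $p$-adic valuation. To say that $\Cl K$ has $5$-rank $\geq 3$ is to
say that it maps onto $(\Z/5\Z)^3$. This note gives a simpler proof of a
result of Mestre \cite{Mestre}:

\begin{theo}
The class group has $5$-rank $\geq 3$ for infinitely many real quadratic
fields, and for infinitely many imaginary quadratic fields.
\end{theo}

Mestre obtains unramified extensions from $5$-isogenies of elliptic curves. He
controls their ramification by N\'eron models and results of Raynaud, proves
their independence by a computation at the primes $163$, $701$ and $1277$, and
concludes by Faltings' theorem. Bilu and Gillibert \cite[\S 5.1]{BG} (see also
\cite{GL}) find $\mu_5^3$ in the Jacobian of his curve of genus $5$, and apply
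a specialization theorem resting on their refinement of the Chevalley--Weil
theorem and on Hilbert's theorem.

We work instead with the five roots of the polynomial
$$P_{k,t}(X)=X^5+(3-k)(X^4+X^3)-(k^2-k-1)X^2-k+tX(X+1)^2 .$$
Suitably numbered, they satisfy $\theta_{j-1}\theta_{j+1}=1+\theta_j$. This
one relation gives the Galois group, the quadratic subfield and the
ramification, so that no theory of elliptic curves or of their coverings is
needed. For $k\in\Q^*$, let $S_k$ be the finite set of primes at which $k$ or
$k^2-11k-1$ is not a unit.

\medskip
{\sc Lemma.-} {\it Let $k\in\Q^*$, and let $d_k$ be the cubic polynomial over
$\Q$ defined in \eqref{d} below. Let $t$ be an element of a field
$F\supset\Q$ such that $P_{k,t}$ is irreducible over $F$, and let $L$ be the
splitting field.

a) $\Gal(L/F)$ is a subgroup of the dihedral group $D_5$ of order $10$. It
contains the five rotations, and their fixed field is $F(\sqrt{d_k(t)})$.

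b) If $F=\Q$ and $v_p(t)<\frac45v_p(k)$ for all $p\in S_k$, then $L$ is
unramified at every place of $\Q(\sqrt{d_k(t)})$.}

\medskip
The lemma is proved in \S 1.1. In \S 1.2 we find $k_1,k_2,k_3\in\Q^*$ and
$t_1,t_2,t_3,\Delta\in\Q(z)$ such that:

\smallskip
i) Each $t_i$ has a pole at $z=\infty$, and $\Delta\sim z^5/8$ there.

ii) Each $d_{k_i}(t_i)/\Delta$ is a nonzero square in $\Q(z)$.

iii) The Galois group of $\Pi=P_{k_1,t_1}P_{k_2,t_2}P_{k_3,t_3}$ over $\Q(z)$
has order divisible by $5^3$.

\smallskip
The theorem follows in \S 1.3 by specializing $z$. Besides Galois theory and
the definition of inertia groups, we use two classical facts.

\smallskip
{\it Class field theory} \cite[VI, \S 6]{Neukirch}: if $L/K$ is an abelian
extension of number fields, unramified at every place, then $\Gal(L/K)$ is a
quotient of $\Cl K$.

{\it Hilbert's irreducibility theorem} \cite[Ch.~9]{Serre}: if a monic
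polynomial over $\Q(T)$ has Galois group $G$, then for infinitely many
positive integers $n$ its specialization at $T=n$ is defined and has Galois
group over $\Q$ isomorphic to $G$.

\medskip
{\sc Remark.-} The idea of making three cubics share a factor $x^2-c$, with
$c=u(u^2+u-1)$, is Mestre's, as are the three values of $u$ in \S 1.2. Our
quadratic fields thus come from his family, although no result of
\cite{Mestre} is assumed. Taking the parameter $p$-adically large and
invoking Hilbert's theorem is suggested in \cite{Mestre} and developed in
\cite{BG}. The recurrence is Lyness's \cite{Lyness}. The polynomial
$-P_{k,t}(-X)$ is Brumer's, and part a) of the lemma, which we reprove, is
known \cite[Theorem 2.3.5]{JLY}; see \cite{HT} for the description of the
roots by cross-ratios, and \cite{KRS} for the link with $5$-isogenies. Sase
\cite{Sase} and Sato \cite{Sato} studied the ramification of explicit quintics
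to obtain class numbers divisible by $5$. The contribution of this note is to
derive from the recurrence all the input needed for rank $3$. Unlike
\cite{Mestre}, it does not give explicit congruences for the good values
of~$z$.

\section{Construction of the polynomial $\Pi$}

\subsection{Construction of the roots of $P_{k,t}$}

A {\it cycle} is a family $(\theta_j)_{j\in\Z/5\Z}$ of nonzero elements of an
algebraic closure of $F$ such that $\theta_{j-1}\theta_{j+1}=1+\theta_j$ for
all $j$. The group $D_5$, made of the rotations $j\mapsto b+j$ and the
reflections $j\mapsto b-j$, takes cycles to cycles. Solving the recurrence, we
see that the cycles are the families
$$\Bigl(\alpha,\ \beta,\ \frac{1+\beta}{\alpha},\
\frac{1+\alpha+\beta}{\alpha\beta},\ \frac{1+\alpha}{\beta}\Bigr)$$
with nonzero terms. The product of the five terms equals $k$ if and only if
\begin{equation}\label{adj}
(1+\alpha)(1+\beta)(1+\alpha+\beta)=k\alpha\beta .
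\end{equation}

Consider a cycle of product $k$. From $\theta_1\theta_4=1+\theta_0$ and
$\theta_0\theta_2\theta_3=(1+\theta_1)\theta_3$ we get
\begin{equation}\label{triple}
\frac{k}{1+\theta_0}=\theta_0\theta_2\theta_3=1+\theta_2+\theta_3,
\end{equation}
and likewise after rotating the indices. Expanding
$(1+\theta_0)(1+\theta_2+\theta_3)$ gives
\begin{equation}\label{sum}
k=3+\sum_j\theta_j .
\end{equation}
So the coefficient of $X^4$ in $P=\prod_j(X-\theta_j)$ is $3-k$, and
$$P(0)=-k,\qquad P(-1)=-k^2,\qquad
P'(-1)=\sum_j\frac{k^2}{1+\theta_j}=k(2k-1).$$
These four conditions determine a monic quintic up to the addition of a
constant multiple of $X(X+1)^2$, and $P_{k,0}$ satisfies them. Comparing the
coefficients of $X$, we obtain
\begin{equation}\label{t}
\prod_j(X-\theta_j)=P_{k,t}(X),\qquad\text{where}\quad
t=k\sum_j\frac1{\theta_j}.
\end{equation}

Conversely, {\it for every $t$ the roots of $P_{k,t}$ form a cycle of product
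$k$.} Indeed, a root $\alpha$ is different from $0$ and $-1$. Choose $\beta$
satisfying the quadratic equation \eqref{adj}. Then $\beta\neq0$, so neither
side of \eqref{adj} vanishes, and $\alpha,\beta$ begin a cycle of product $k$.
Its polynomial is some $P_{k,t'}$, and $t'=t$ because $\alpha$ is a common
root.

To find the quadratic subfield, put
$$\eta=\prod_j(\theta_j-\theta_{j+2}),\qquad g(X)=X^3+X^2-kX+k .$$
By \eqref{triple},
$$\theta_0(\theta_0-\theta_2)(\theta_0-\theta_3)
=\theta_0^3+\theta_0^2+(1-\theta_0^2)(1+\theta_2+\theta_3)=g(\theta_0),$$
so $\prod_jg(\theta_j)=-k\eta^2$. Since $g(0)=k$, $g(1)=2$ and $g(-1)=2k$, a
root $\rho$ of $g$ is different from $0$ and $\pm1$. It occurs in the
symmetric cycle
$$\Bigl(\rho^2-1,\ \rho,\ \frac1{\rho-1},\ \frac1{\rho-1},\ \rho\Bigr),$$
whose product is $k$. Define
\begin{equation}\label{d}
\tau(\rho)=k\Bigl(\frac1{\rho^2-1}+\frac2\rho+2(\rho-1)\Bigr),\qquad
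d_k(t)=\prod_{\rho}\bigl(\tau(\rho)-t\bigr),
\end{equation}
the product being over the three roots of $g$. By \eqref{t}, $\rho$ is a root
of $P_{k,\tau(\rho)}$; that is, $P_{k,t}(\rho)=(t-\tau(\rho))\rho(\rho+1)^2$.
As $\prod\rho=-k$ and $\prod(\rho+1)=-2k$, we find
\begin{equation}\label{eta}
\eta^2=-\frac1k\prod_jg(\theta_j)=\frac1k\prod_\rho P_{k,t}(\rho)
=4k^2d_k(t).
\end{equation}

\medskip
{\it Proof of the lemma.} a) The roots $\theta_j$ are distinct, and
$\theta_{j\pm1}$ are the two solutions $\beta$ of \eqref{adj} for
$\alpha=\theta_j$. So $\Gal(L/F)$ takes neighbours to neighbours, and lies in
$D_5$. Being transitive, it contains the rotations. Rotations fix
$\eta\neq0$ and reflections change its sign, so the fixed field of the
rotations is $F(\eta)$. This is $F(\sqrt{d_k(t)})$ by \eqref{eta}.

b) The extension $L/\Q(\eta)$ is cyclic of degree $5$, hence unramified at
infinity. Suppose that it ramifies at a prime $\mathfrak P$ of $L$ above $p$.
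The inertia group then permutes the $\theta_j$ cyclically, so they all have
the same valuation at $\mathfrak P$. With the normalization extending $v_p$,
this valuation is $\frac15v_p(k)$. By \eqref{t}, $v_p(t)\geq\frac45v_p(k)$,
and therefore $p\notin S_k$. In particular the $\theta_j$ are units at
$\mathfrak P$. Being conjugate under inertia, they have the same residue $w$.
The recurrence gives $w^2=w+1$, and \eqref{sum} gives $k\equiv5w+3$. Hence
$$k^2-11k-1\equiv25(w^2-w-1)\equiv0\pmod{\mathfrak P},$$
which contradicts $p\notin S_k$. \hfill$\square$

\subsection{Construction of $\Pi$}

We choose $k$ so that $g$ has a rational root. For $u\in\Q$, $u\neq0,\pm1$,
put
$$r=\frac{u+1}{u-1},\qquad k=ur^2,\qquad q=r^2+4r-1,\qquad c=u(u^2+u-1).$$
Then $u=(r+1)/(r-1)$, so $g(r)=0$ and $q=(r-1)^2(u^2+u-1)\neq0$. The other two
roots $\rho,\rho'$ of $g$ have sum $-(r+1)$ and product $-ur$, whence
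$$(\rho-\rho')^2=(r+1)^2+4ur=uq=(r-1)^2c .$$
Dividing $g$ by $X$, $X-1$ and $X+1$ shows that, at any root $X$ of $g$,
$$\frac kX=k-X-X^2,\qquad \frac2{X-1}=k-2-2X-X^2,\qquad
\frac{2k}{X+1}=k-X^2,$$
and consequently
\begin{equation}\label{tau}
4\tau(X)=k^2-3k+(6k-8)X-(k+7)X^2 .
\end{equation}
It follows that
$$4\,\frac{\tau(\rho)-\tau(\rho')}{\rho-\rho'}=k(r+7)+7r-1=\frac{q^2}{r-1}.$$
Thus $\tau(\rho)$ and $\tau(\rho')$ are the numbers $m\pm q^2\sqrt c/8$, for
some $m\in\Q$. Define $a\in\Q$ by $\tau(r)=m-q^2a/8$. Then
\begin{equation}\label{normal}
d_k(m-q^2x/8)=(q^3/32)^2\cdot2(x^2-c)(x-a).
\end{equation}
Summing \eqref{tau} over the three roots gives $8m+4\tau(r)=k^2-30k+1$, so
$$a=\bigl(k^2-30k+1-12\tau(r)\bigr)/q^2 .$$

Now take $u_1=19/21$, $u_2=-29/21$, $u_3=-11/21$, and give the index $i$ to
the numbers attached to $u_i$. Since
$u_1+u_2+u_3=u_1u_2+u_1u_3+u_2u_3=-1$, the three values of $c$ are the same,
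namely $u_1u_2u_3$. The three values of $a$ are distinct, as reduction modulo
$13$ shows:
$$\begin{array}{c|cccccc}
i&u&r&k&q&\tau(r)&a\\ \hline
1&4&6&1&7&9&2\\
2&11&9&7&12&8&4\\
3&10&7&9&11&2&12
\end{array}$$

Let $x$ be an indeterminate, let $t_i=m_i-q_i^2x/8$, and let $G$ be the Galois
group of $\Pi=\prod_iP_{k_i,t_i}$ over $\Q(x)$. Each factor is irreducible,
since it has degree one in $x$ and $P_{k_i,0}$ is prime to $X(X+1)^2$. By the
lemma, $G\subset D_5^3$.

The three cubics $2(x^2-c)(x-a_i)$ are independent modulo squares of $\Q(x)$:
a product of one or three of them has odd degree, and a product of two is not
a square because the $a_i$ are distinct. By \eqref{normal} and the lemma, some
$\sigma\in G$ is therefore a reflection in the first coordinate and a rotation
in the other two. Then $\sigma^5=(s,1,1)$, with $s$ a reflection. Take an
element of $G$ whose first coordinate is a rotation $\gamma\neq1$. Its
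commutator with $\sigma^5$ is $(\gamma^2,1,1)$. The same argument applies to
the other coordinates, so {\it $G$ contains $(\Z/5\Z)^3$.}

It remains to put the three $x-a_i$ in a single square class, which the
classical duplication formula does. Let $z$ be an indeterminate, and set
$$A=z-a_1,\quad B=z-a_2,\quad C=z-a_3,\qquad
x=\frac{(AB+AC+BC)^2}{4ABC}-2z+a_1+a_2+a_3 .$$
Then
$$x-a_1=\frac{(AB+AC+BC)^2}{4ABC}-(B+C)=\frac{(AB+AC-BC)^2}{4ABC},$$
and symmetrically for $x-a_2$ and $x-a_3$. Put
$$\Delta=2ABC\,(x^2-c)\in\Q(z).$$
Property i) holds because $x\sim z/4$ at infinity, and ii) follows from
\eqref{normal}. Finally $[\Q(z):\Q(x)]\leq4$, so the Galois group of $\Pi$
over $\Q(z)$ has index at most $4$ in $G$. This proves iii).

\subsection{Values of $z$ giving $5$-rank $\geq3$}

Let $S=S_{k_1}\cup S_{k_2}\cup S_{k_3}$. Since the $t_i$ have a pole at
infinity, there is an integer $e\geq1$ such that, for $z\in\Q$, $p\in S$ and
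$1\leq i\leq3$,
\begin{equation}\label{large}
v_p(z)\leq-e\quad\Longrightarrow\quad v_p(t_i(z))<\tfrac45v_p(k_i).
\end{equation}
Write $\Delta$ as a quotient of two polynomials with integer coefficients, and
let $\ell\notin S$ be any prime dividing neither leading coefficient. By i),
$v_\ell(z)=-1$ implies $v_\ell(\Delta(z))=-5$. Fix a sign $\varepsilon=\pm1$,
and consider the values
$$z=\varepsilon n+\frac1{\ell\prod_{p\in S}p^e},\qquad n=1,2,3,\dots$$

By iii) and Hilbert's theorem, applied to the variable $n$, there are
arbitrarily large $n$ for which the splitting field $L$ of the specialized
polynomial $\Pi$ has degree over $\Q$ divisible by $5^3$. Take such an $n$,
large enough that $\Delta(z)$ has sign $\varepsilon$ and that $z$ is neither a
zero nor a pole of the squares in ii). Then $K=\Q(\sqrt{\Delta(z)})$ is a
quadratic field ramified at $\ell$. It is real if $\varepsilon=1$ and
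imaginary if $\varepsilon=-1$.

The Galois group of a quintic has order dividing $120$, and this order is
prime to $5$ if the quintic is reducible. So the three polynomials
$P_{k_i,t_i(z)}$ are irreducible over $\Q$. By ii), \eqref{large} and the
lemma, their splitting fields are cyclic extensions of $K$ of degree $5$,
unramified at every place. Their compositum is $L$, and $5^3$ divides $[L:K]$.
Hence $L/K$ is unramified with Galois group $(\Z/5\Z)^3$, and this group is a
quotient of $\Cl K$.

For either sign, $\ell$ can be taken arbitrarily large, whereas a given field
has only finitely many ramified primes. We therefore obtain infinitely many
real and infinitely many imaginary fields $K$, and the theorem is proved.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{BG} Yu. Bilu and J. Gillibert, {\it Chevalley--Weil theorem and
subgroups of class groups}, Israel J. Math. 226 (2018); arXiv:1606.03128.

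\bibitem{GL} J. Gillibert and A. Levin, {\it A geometric approach to large
class groups: a survey}, arXiv:1803.05800.

\bibitem{HT} K. Hashimoto and H. Tsunogai, {\it Generic polynomials over $\Q$
with two parameters for the transitive groups of degree five}, Proc. Japan
Acad. Ser. A 79 (2003).

\bibitem{JLY} C. U. Jensen, A. Ledet and N. Yui, {\it Generic polynomials},
Cambridge University Press, 2002.

\bibitem{KRS} M. Kida, Y. Rikuna and A. Sato, {\it Classifying Brumer's
quintic polynomials by weak Mordell--Weil groups}, arXiv:0802.0054.

\bibitem{Lyness} R. C. Lyness, {\it Note 1581: Cycles}, Math. Gazette 26
(1942), 62.

\bibitem{Mestre} J.-F. Mestre, {\it Corps quadratiques dont le $5$-rang du
groupe des classes est $\geq3$}, C. R. Acad. Sci. Paris S\'er. I 315 (1992),
371--374; arXiv:alg-geom/9206006.

\bibitem{Neukirch} J. Neukirch, {\it Algebraic number theory}, Springer, 1999.

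\bibitem{Sase} M. Sase, {\it On a family of quadratic fields whose class
numbers are divisible by five}, Proc. Japan Acad. Ser. A 74 (1998), 120--123.

\bibitem{Sato} A. Sato, {\it On the class numbers of certain number fields
obtained from points on elliptic curves II}, Osaka J. Math. 45 (2008),
375--390.

\bibitem{Serre} J.-P. Serre, {\it Lectures on the Mordell--Weil theorem},
3rd ed., Vieweg, 1997.

\end{thebibliography}
\end{document}
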